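\documentclass[aps,amssymb,amsmath,amsfonts,onecolumn]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Rational functions of Ginibre matrices: which spectral densities occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which limiting spectral distributions can be produced from finitely many independent Ginibre matrices by sums, products, adjoints, inverses and block constructions. The logarithmic potential of every such ensemble is an algebraic function plus a real linear combination of logarithms of algebraic functions. Our main result is the converse: every positive analytic density on the unit circle with a potential of this form is exactly the limiting density of such an ensemble. The same criterion settles the problem for regular singular value densities with two hard edges. It also settles it for every compactly supported distribution after a Lorentzian broadening of arbitrarily small width. The Raney distribution $W_{p,r}$ satisfies the criterion if and only if $p$ is rational and $2r$ is an integer. For all other parameters no ensemble of this kind exists.
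\end{abstract}

\maketitle

\section{Introduction}

Many solvable ensembles of random matrices are made from complex Ginibre matrices \cite{Gi} by a finite number of algebraic operations. Examples are the Gaussian unitary, Wishart and Jacobi ensembles, block matrices with a variance profile, and the products which model random quantum states \cite{ZPNC}.

The squared singular values of a product of $s$ Ginibre matrices follow the Fuss--Catalan distribution. Penson and \.Zyczkowski \cite{PZ} computed its density, together with the densities of the larger Raney family \cite{Ml}. They closed by asking whether the Raney distributions also come from random matrices. Models were later found for several subfamilies \cite{FL,MNPZ,NS}. Since any distribution is the limiting spectrum of suitable diagonal matrices, the question depends on the ensembles allowed. We allow all finite algebraic constructions from Ginibre matrices, and we pose the question for a general distribution.

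The direct problem, from the ensemble to its spectrum, is well understood. The limiting density can be computed by linearization \cite{HMS}. For polynomial ensembles its Cauchy transform is algebraic, by results of Shlyakhtenko and Skoufranis \cite{SS} and Anderson \cite{An}; see also \cite{RE}. For matrices over the rational group algebra of a free group, Kontsevich \cite{Ko} and Kassel and Reutenauer \cite{KR} showed that even the exponential of the logarithmic potential is algebraic. For Gaussian matrices the potential is the critical value of an action for the Dyson equation \cite{MSp,Ka,CKMYZ}. These works give properties of a given ensemble. They do not decide whether an ensemble exists for a given density.

The aim of this paper is to solve this inverse problem for all regular densities without gaps. Algebraicity of the Cauchy transform turns out not to be sufficient. The right condition is that its primitive be an elementary function with real coefficients in front of the logarithms.

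Necessity is a short consequence of the Dyson action, and is shown in Sec.~II. Sufficiency is the main result, proved in Sec.~III. It builds on the idea, going back to Chomsky, Sch\"utzenberger and Jacob (see \cite{KR}), of encoding an algebraic series by words which cancel in a free group. That idea produces one entry of the resolvent of a non-normal matrix. Here the whole trace must be prescribed, for a unitary matrix of prescribed dimension. Section IV treats the Raney distributions. Facts from free probability are collected in Appendix A, the basic matrix construction is in Appendix B, and the estimates on algebraic functions are in Appendix C.

\section{Ginibre laws and elementary potentials}

Let $({\cal M},\tau)$ be a tracial von Neumann algebra containing free circular elements $c_1,c_2,\dots$. Let it also contain an increasing family of projections $e_t$, $0\le t\le1$, free from them, with $\tau(e_t)=t$. These are the limits of independent $N\times N$ Ginibre matrices of entry variance $1/N$, and of the projections onto the first $\lfloor tN\rfloor$ coordinates. Let $\cal R$ be the smallest $*$-algebra which contains these elements and is closed under the inverses that exist in $\cal M$.

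A {\sl Ginibre model} is a matrix $X\in eM_n({\cal R})e$, where $e={\rm diag}(e_{t_1},\dots,e_{t_n})$. Thus rectangular blocks with arbitrary real aspect ratios are allowed. We write $\Tr X=\sum_i\tau(X_{ii})$ and call $d=\Tr e$ the {\sl size} of the model. The expression defining $X$, evaluated on Ginibre matrices, gives a random matrix $X_N$ of dimension about $dN$, and $N^{-1}\tr X_N^k\to\Tr X^k$ almost surely (Appendix A).

A {\sl Ginibre law} is the spectral distribution, with respect to $\Tr/d$, of a Hermitian or unitary Ginibre model. This includes the squared singular values of any model. A law on the real line with unbounded support is called a Ginibre law if its image under the Cayley map $x\mapsto(x-i)/(x+i)$ is one. For compact support the two definitions agree.

The {\sl potentials} of a model and of a compactly supported measure are
\begin{equation}
\Psi_X(w)=\Tr\log(1-wX),\qquad \Psi_\mu(w)=\int\log(1-wx)\,d\mu(x),
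\end{equation}
for small $w$. We call a holomorphic function {\sl real elementary} if on some open set
\begin{equation}
\Psi=g+\sum_{k} b_k\log f_k ,
\label{elem}
\end{equation}
where the sum is finite, $g$ and $f_k$ are algebraic over $\C(w)$, and the numbers $b_k$ are real. This property is preserved by analytic continuation and by nonconstant algebraic changes of variable.

\medskip\noindent
{\bf Theorem 1.} {\it The potential of every Ginibre model, normal or not, is real elementary.}
\medskip

{\it Proof.} By Appendix A we can write $X=\alpha L^{-1}\beta$, with constant matrices $\alpha,\beta$ and an invertible pencil
\begin{equation}
L=\sum_k\Lambda_k\otimes q_k-\sum_ja_j\otimes s_j .
\label{pencil}
\end{equation}
Here the $s_j$ are free standard semicircular elements. The $q_k$ are orthogonal projections, free from them, with sum $1$ and traces $\pi_k>0$. Put $Z=\beta\alpha$ and, for small $w$,
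\[
M_k(w)=\pi_k^{-1}({\rm id}\otimes\tau)\bigl[q_k(L-wZ)^{-1}\bigr],\qquad M=\sum_k\pi_kM_k .
\]
Since $\alpha(L-wZ)^{-1}\beta=X(1-wX)^{-1}$, we have $\Psi_X'=-\tr ZM$. The Dyson equation reads
\begin{equation}
M_k^{-1}=\Lambda_k-wZ-{\cal S}(M),\qquad {\cal S}(M)=\sum_ja_jMa_j .
\label{dyson}
\end{equation}

Let $\mathbb F$ be the field generated over $\C(w)$ by the entries of the $M_k$. We differentiate (\ref{dyson}) in the module of K\"ahler differentials of $\mathbb F$ over $\C$, multiply by $\pi_kM_k$, take traces and sum over $k$. The form $\tr M{\cal S}(M')$ is symmetric in $M$ and $M'$. Hence, with $g=\frac12\tr M{\cal S}(M)$,
\begin{equation}
-\tr (ZM)\,dw=dg-\sum_k\pi_k\,\frac{d\det M_k}{\det M_k}=dg+\sum_lb_l\frac{df_l}{f_l}.
\label{action}
\end{equation}
In the last expression the $b_l$ form a basis of the additive group generated by the $\pi_k$, and the $f_l$ are products of integer powers of the determinants.

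We now use a lemma of Ax and Rosenlicht \cite[Prop.~4]{Ro}. Let ${\mathbb F}_0\subset\mathbb F$ be fields of characteristic zero, and let $b_l\in{\mathbb F}_0$ be linearly independent over $\Q$. If $dg+\sum b_l\,df_l/f_l$ vanishes as a differential over ${\mathbb F}_0$, then $g$ and all $f_l$ are algebraic over ${\mathbb F}_0$. Over ${\mathbb F}_0=\C(w)$ the left side of (\ref{action}) vanishes, so $g$ and $f_l$ are algebraic functions of $w$. Integrating (\ref{action}) gives (\ref{elem}). $\square$

\section{Realization of a prescribed density}

We are going to show that for regular densities there is no other obstruction.

\medskip\noindent
{\bf Theorem 2.} {\it A probability measure $\mu$ on the unit circle with a strictly positive real-analytic density is a Ginibre law if and only if $\Psi_\mu$ is real elementary.}
\medskip

The density of $\mu$ at the point $\bar w$, relative to normalized arc length, equals $1-2\,{\rm Re}\,w\Psi_\mu'(w)$. The hypothesis therefore says that $\Psi=\Psi_\mu$ is holomorphic near the closed unit disc and that
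\begin{equation}
2\,{\rm Re}\,w\Psi'(w)<d\qquad (|w|=1)
\label{pos}
\end{equation}
holds with $d=1$.

We say that $\Psi$ is {\sl realizable with size $d$} if $\Psi=\Psi_U$ for a unitary model $U$ of size $d$. It suffices to realize $\Psi_\mu$ with size $1$, since $U$ then has the moments of $\mu$. Appendix A gives four rules.

(a) Potentials and sizes add under direct sums, and both can be multiplied by any $t>0$.

(b) The size can be increased without changing the potential.

(c) If $D\in M_m({\cal R})$ is unitary and $K\in M_m(\C)$ is a contraction, then $\Psi_{DK}$ is realizable with size $2m$.

(d) If $|\lambda_j|<1$, then $\sum_{j=1}^m\log(1-\lambda_jw)$ is realizable with size $m+1$.

Rules (a) and (d) produce approximations to any regular density. The difficulty is to remove the error exactly, at an arbitrarily small cost in size. To measure that cost, fix $1<\rho<2$. We say that a function $a(w)$ has {\sl complexity} at most $S$ if it is the first component of a vector $y(w)$, holomorphic near $|w|\le\rho$, which solves a square polynomial system $Q(w,y)=0$ with the following properties:
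\begin{itemize}
\item there are at most $S$ unknowns, and the degree is at most $S$ in $w$ and at most $2$ in $y$;
\item the coefficients of $Q$ are bounded by $e^S$;
\item for $|w|\le\rho$ one has $|y_i(w)|\le e^S$ and $|\det\partial_yQ(w,y(w))|\ge e^{-S}$.
\end{itemize}
Every algebraic function holomorphic near $|w|\le\rho$ has finite complexity (Appendix C). The key step is the following statement, proved in Appendices B and C.

\medskip\noindent
{\bf Proposition 3.} {\it Let $a$ have complexity at most $S$, with $a(0)=0$ and $|a|\le\varepsilon_\rho:=(\sqrt\rho-1)^2/4$ on $|w|\le\rho$. Then for every unitary $V\in\cal R$ the function $\tau\log(1-a(w)V)$ is realizable with size $CS^C$. The constant $C$ depends only on $\rho$.}
\medskip

{\it Proof of Theorem 2.} Necessity follows from Theorem 1. For sufficiency, Appendix C shows that in (\ref{elem}) we may take $g$ and $f_k$ holomorphic near the closed unit disc, with $f_k$ free of zeros there, $g(0)=0$ and $f_k(0)=1$. We show in three steps that every function of this form which obeys (\ref{pos}) is realizable with size $d$.

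\medskip
{\it Step 1: $\Psi=m^{-1}\log f$ with $m$ a positive integer.} Choose a rational $d_0<d$ and radii $1<\rho<R<2$ such that $f$ is holomorphic and nonzero near $|w|\le R$, and $2\,{\rm Re}\,w\Psi'<d_0$ on $|w|=R$. Let $\nu$ be the measure on the unit circle whose density at $\zeta$ is $d_0-2\,{\rm Re}\,w\Psi'(w)$, with $w=R\bar\zeta$. It has mass $d_0$ and a positive analytic density. Parametrizing the circle by $\nu$-mass gives a real-analytic function $\zeta(t)$ of period $d_0$. Comparison of Taylor coefficients yields
\[
\Psi(w)=\int_0^{d_0}\log\bigl(1-w\zeta(t)/R\bigr)\,dt .
\]

Let $\ell$ be a large multiple of $m$ and of the denominator of $d_0$. Put
\begin{equation}
P_\ell(w)=\prod_{j=1}^{\ell d_0}\bigl(1-w\zeta(j/\ell)/R\bigr),\qquad h=f^{\ell/m}/P_\ell .
\end{equation}
The integrand above is periodic in $t$. It is holomorphic and bounded in a strip, uniformly for $|w|\le\rho$. Its Fourier coefficients thus decay exponentially, and so does the error of the Riemann sum. Hence there is $c>0$ such that $|\log h|=|\ell\Psi-\log P_\ell|\le e^{-2c\ell}$ on $|w|\le\rho$ for large $\ell$.

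We now trade the smallness of $\log h$ for a small weight. With $J=\lfloor c\ell\rfloor$ and $a=1-h^{2^J}$, we have the exact identity
\begin{equation}
\Psi=\frac1\ell\log P_\ell+\frac1{\ell\,2^J}\log(1-a).
\label{split}
\end{equation}
Here $a(0)=0$, and $a\to0$ uniformly on $|w|\le\rho$ as $\ell\to\infty$.

The complexity of $a$ is $O(\ell)$. Indeed, start from a fixed system for $f$ and adjoin unknowns by the equations
\[
v_1=f,\quad v_{k+1}=fv_k\ \ (k<\ell/m),\quad P_\ell h_0=v_{\ell/m},\quad h_{k+1}=h_k^2\ \ (k<J),\quad a=1-h_J .
\]
The Jacobian is block triangular, and up to sign its determinant is that of the fixed system times $P_\ell$. All coefficients and unknowns, as well as $1/P_\ell$, are bounded by $e^{O(\ell)}$.

By rules (a) and (d), and Proposition 3 with $V=1$, the function (\ref{split}) is realizable with size
\[
d_0+1/\ell+O(\ell^{C}2^{-J}).
\]
This is less than $d$ for large $\ell$, and rule (b) completes the step.

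\medskip
{\it Step 2: $\Psi=\sum b_k\log f_k$ with real $b_k$.} For large $m$ the function $m^{-1}\log f_k$ obeys (\ref{pos}) with $d=1$. So each $\log f_k$ is realizable with a finite size. Choose $d_1<d$ such that (\ref{pos}) still holds with $d_1$, and choose rational numbers $r_k<b_k$ close to $b_k$. Then $\sum r_k\log f_k$ obeys (\ref{pos}) with $d_1$ and is covered by Step 1. The remainder $\sum(b_k-r_k)\log f_k$ is realizable with size at most $d-d_1$ by rule (a).

\medskip
{\it Step 3: the algebraic term $g$.} This term is supplied by Wishart matrices with a large aspect ratio. For an integer $\lambda\ge2$ let
\[
Y=\lambda^{-1/2}\Bigl(\sum_{j=1}^\lambda c_jc_j^*-\lambda-1\Bigr).
\]
Its spectrum is $[-2,2]$. For $x=z+1/z$ with $|z|<1$, the Marchenko--Pastur law gives $\tau[(x-Y)^{-1}]=z/(1+z/\sqrt\lambda)$. Integration gives
\begin{equation}
\tau\log(x-Y)=\sqrt\lambda\,z-\log z+(1-\lambda)\log(1+z/\sqrt\lambda).
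\label{MP}
\end{equation}
The left side stays bounded as $\lambda\to\infty$, while its algebraic term $\sqrt\lambda\,z$ grows.

Fix $\rho$ so that $g$ is holomorphic near $|w|\le\rho$. Put $z(w)=-i/2+\epsilon g(w)$, $x(w)=z+1/z$ and $x_0=x(0)=3i/2$, and define
\[
a(w)=\frac{x(w)-x_0}{x(w)+x_0},\qquad V=(Y+x_0)(Y-x_0)^{-1}.
\]
We fix $\epsilon>0$ so small that $|\epsilon g|<1/4$ and $|a|\le\varepsilon_\rho$ on $|w|\le\rho$. The element $V$ is unitary, and the algebraic function $a$ does not depend on $\lambda$. By Proposition 3, $\Psi_\lambda=\tau\log(1-aV)$ is realizable with a size independent of $\lambda$. Moreover $|\Psi_\lambda'|\le|a'|/(1-|a|)$.

On the other hand,
\[
1-aV=\frac{2x_0}{x+x_0}\,(x-Y)(x_0-Y)^{-1}.
\]
By (\ref{MP}), $\Psi_\lambda$ equals $\epsilon\sqrt\lambda\,g$ plus a real combination of logarithms of algebraic functions which are holomorphic and nonzero near the closed disc. So $\Psi-\Psi_\lambda/(\epsilon\sqrt\lambda)$ has the form treated in Step 2. For large $\lambda$ it obeys (\ref{pos}) with a fixed $d_1<d$. The subtracted term is realizable with size $O(\lambda^{-1/2})<d-d_1$. This proves the theorem. $\square$

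\medskip
Let us list some special cases. Every density which is a strictly positive trigonometric polynomial is a Ginibre law, since its potential is a polynomial. For small $\epsilon$ the potentials $\epsilon\bigl(\sqrt{1-(w/2)^k}-1\bigr)$ give Ginibre laws with spectral curves of every genus. In contrast, the potentials
\[
i\epsilon\log(1-w/2)\qquad\text{and}\qquad\epsilon\int_0^w\frac{dv}{\sqrt{1-(v/2)^4}}
\]
are not real elementary for real $\epsilon\ne0$. The first has a non-real residue, and the second is an elliptic integral of the first kind. For small $\epsilon$ both define positive analytic densities with algebraic Cauchy transforms, and neither is a Ginibre law.

The theorem carries over to the real line as follows.

\medskip\noindent
{\bf Corollary 4.} {\it Let $\mu$ be a compactly supported probability measure on the real line, and let $C_\eta$ be the Lorentzian law with density $\eta/\pi(x^2+\eta^2)$. The following are equivalent:

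(i) $\Psi_\mu$ is real elementary;

(ii) $\mu*C_\eta$ is a Ginibre law for some $\eta>0$;

(iii) $\mu*C_\eta$ is a Ginibre law for every $\eta>0$;

(iv) the moments of $\mu$ are the traces $\Tr X^k$ of a Ginibre model of size $1$, not necessarily Hermitian.

\noindent Suppose in addition that $\mu$ has density $h(x)/\pi\sqrt{x(4-x)}$, with $h$ positive and analytic on $[0,4]$. Then these conditions are also equivalent to

(v) $\mu$ is the distribution of the squared singular values of a Ginibre model.}
\medskip

{\it Proof.} Let $\chi(x)=(x-i)/(x+i)$. The Cayley image of $\mu*C_\eta$ is the mixture of the Poisson kernels at the points $\chi(x+i\eta)$, $x\in{\rm supp}\,\mu$. These points lie in a compact subset of the open disc, so the density is positive and analytic. Its potential is
\[
\int\log\bigl(1-w\chi(x+i\eta)\bigr)d\mu(x)=\Psi_\mu(1/z)+\log\bigl(1+w+\eta(1-w)\bigr)+{\rm const},
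\]
where $z=-i\eta-i(1+w)/(1-w)$. Theorem 2 gives the equivalence of (i), (ii) and (iii).

If $\mu$ is supported in $(-R,R)$, then $\Psi_\mu(w/R)$ is the potential of the mixture of the Poisson kernels at the points $x/R$. Under (i) it equals $\Psi_U$ for a unitary model of size $1$, and $X=RU$ satisfies (iv).

For (v), let $\tilde\mu$ have density $h(|1+\zeta|^2)$ on the circle. Then
\[
\Psi_\mu\bigl(w/(1+w)^2\bigr)=2\Psi_{\tilde\mu}(w)-2\log(1+w).
\]
Under (i), $\tilde\mu$ is therefore the law of a unitary model $U$, and $X=1+U$ satisfies (v). Conversely, each of (iv) and (v) implies (i) by Theorem 1. $\square$

\section{Raney distributions}

For real $p\ge1$ and $0<r\le p$, the Raney numbers
\begin{equation}
R_{p,r}(n)=\frac{r}{pn+r}\binom{pn+r}{n}
\end{equation}
are the moments of a compactly supported probability measure $W_{p,r}$ \cite{Ml}. Their generating function is $B(w)^r$, where $B=1+wB^p$. The potential $\Psi$ of $W_{p,r}$ therefore satisfies
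\begin{equation}
d\Psi=(1-B^r)\frac{dw}{w},\qquad w=\frac{B-1}{B^p}.
\label{raney}
\end{equation}

\medskip\noindent
{\bf Theorem 5.} {\it The potential of $W_{p,r}$ is real elementary if and only if $p$ is rational and $2r$ is an integer.}
\medskip

{\it Proof.} If $\Psi$ is real elementary, then $B^r$ is algebraic in $w$. So is
\[
w\frac{d}{dw}\log B^r=\frac{r(B-1)}{B-p(B-1)} ,
\]
and hence so is $B$. It follows that $B^r$ and $B^p=(B-1)/w$ are algebraic functions of the variable $B$. This forces $p$ and $r$ to be rational.

Now let $p,r$ be rational with common denominator $m$, and put $B=\beta^m$. Then (\ref{raney}) becomes the rational differential
\begin{equation}
d\Psi=(1-\beta^{mr})\Bigl(\frac{m\beta^{m-1}}{\beta^m-1}-\frac{mp}{\beta}\Bigr)d\beta .
\end{equation}
Its residue at $\beta=0$ is $-mp$, and its residue at an $m$-th root of unity $\omega$ is $1-\omega^{mr}$. If $2r$ is an integer, all these residues are real, and partial fractions give (\ref{elem}).

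Conversely, assume (\ref{elem}). On a finite cover of the $\beta$-sphere on which $g$ and $f_k$ are meromorphic, each residue of $d\Psi$ is a real number $\sum b_k\,{\rm ord}\,f_k$. Passing to a cover only multiplies residues by positive integers. Taking $\omega=e^{2\pi i/m}$, we see that $e^{2\pi ir}$ is real. $\square$

\medskip
If $p$ is irrational or $2r$ is not an integer, then $W_{p,r}$ describes neither the eigenvalues of a Hermitian Ginibre model nor the squared singular values of any Ginibre model. This applies for instance to $W_{2,1/3}$, although its Cauchy transform is algebraic. The known realizations $W_{s+1,1}$, $W_{1+s/2,1/2}$ and $W_{3,2}$ \cite{PZ,FL,MNPZ,NS} all satisfy the condition.

For the remaining parameters, which include all integer pairs studied in \cite{PZ}, Corollary 4 applies. The Raney numbers are then exactly the limiting normalized traces of the powers of a Ginibre model, and $W_{p,r}*C_\eta$ is a Ginibre law for every $\eta>0$.

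\section{Concluding remarks}

For a regular density without gaps, the existence of a finite Gaussian model is equivalent to a classical question of integration in finite terms. Neither the genus of the spectral curve nor the behaviour of the Cauchy transform on its other sheets imposes any further condition. The construction is explicit, but the models are large, and we made no attempt to minimize the number of blocks.

Theorem 1 holds without any regularity assumption. The converse has been proved only for the densities in Theorem 2 and Corollary 4. We do not claim it, without broadening, for densities with zeros, soft edges or stronger singularities, and we expect further conditions there. In particular, it remains to be decided which of the Raney distributions with $p$ rational and $2r$ an integer are themselves Ginibre laws.

\appendix

\section{Some facts from free probability}

{\it Random matrices.} Independent Ginibre matrices converge strongly, jointly with finitely many coordinate projections \cite{Ma}. Strong convergence extends to rational expressions whose inverses exist as bounded operators in the limit \cite{Yi}. Hence $X_N$ is almost surely defined for large $N$, and its $*$-moments converge. The unitary models built in this paper are exactly unitary at finite $N$ as well.

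The algebra $M_n({\cal R})$ is closed under inverses. Indeed $X^{-1}=(X^*X)^{-1}X^*$, and a positive invertible matrix can be inverted by successive Schur complements.

\medskip
{\it Linearization and the Dyson equation.} Matrices of the form $\alpha L^{-1}\beta$, with $L$ invertible and of the form (\ref{pencil}), include the generators. They are closed under sums, products, adjoints and the formation of block matrices; see \cite{HMS}. They are also closed under inverses, because $-(\alpha L^{-1}\beta)^{-1}$ is a corner of the inverse of $\bigl(\begin{smallmatrix}L&\beta\\ \alpha&0\end{smallmatrix}\bigr)$. So every model has this form.

For a Hermitian pencil shifted by $i\epsilon$, Eq.~(\ref{dyson}) is the standard equation for an operator-valued semicircular element \cite[Ch.~9]{MS}. For a general invertible pencil $L'$, apply it to $i\epsilon+\bigl(\begin{smallmatrix}0&L'\\ L'^*&0\end{smallmatrix}\bigr)$ and let $\epsilon\to0$. The inverses converge in norm, and the off-diagonal block gives (\ref{dyson}).

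\medskip
{\it Haar unitaries.} Let $c\in M_n({\cal R})$ have $n^2$ new circular elements as its entries, and let $q=1_n\otimes e_{1/2}$. The element $qc^*cq$ is invertible in its corner by the Marchenko--Pastur law. The projection $\Pi=cq(qc^*cq)^{-1}qc^*$ is the limit of uniformly distributed projections of half rank. It is therefore free from all matrices over the $e_t$ and the other generators. For two such projections, $(1-2\Pi)(1-2\Pi')$ is a Haar unitary. Thus $M_n({\cal R})$ contains Haar unitaries free from all matrices over any given finite set of generators.

\medskip
{\it Rules (a)--(d).} For $t\le1$, the elements $t^{-1/2}e_tc_je_t$ and $e_{st}$, with the trace $\tau/t$, form a copy of the original system. At finite $N$ this just replaces $N$ by $\lfloor tN\rfloor$. Together with direct sums this gives (a). A Haar unitary has potential zero, which gives (b).

Next, suppose that $K$ is the upper left corner of a constant unitary matrix $O$ of dimension $m+k$. Let $u$ be a Haar unitary free from the entries of $D$, and put $U={\rm diag}(D,u1_k)\,O$. The trace of $U^l$ is invariant under $u\to e^{i\theta}u$, and $u^*$ does not occur in it. Only the terms without $u$ survive, so $\Tr U^l=\Tr(DK)^l$. Every contraction has such a dilation with $k=m$, which gives (c).

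For (d), let $O_j$ be a unitary matrix acting only on the coordinates $j$ and $m+1$, with $(j,j)$ entry $\lambda_j$. The upper left $m\times m$ corner of $O_1\cdots O_m$ is triangular with diagonal $\lambda_1,\dots,\lambda_m$. So $k=1$ suffices.

\medskip
{\it A resolvent formula.} Let $u_1,\dots,u_s$ be free Haar unitaries, free from a subalgebra $\cal B$. Let
\[
T=T_0+\sum_j(b_j\otimes u_j+b_j'\otimes u_j^*),
\]
where $T_0$ is a matrix over $\cal B$ and $b_j,b_j'$ are constant matrices. Let ${\cal G}$ be the entrywise conditional expectation onto $\cal B$ of the formal series $(1-wT)^{-1}$. Let $\Gamma$ be the matrix of normalized traces of the entries of $\cal G$. Then
\begin{equation}
{\cal G}=(1-wT_0-\Sigma)^{-1},\qquad
\Sigma=\sum_j\sum_{k\ge0}(-1)^kC_kw^{2k+2}\bigl[(b_j\Gamma b_j'\Gamma)^kb_j\Gamma b_j'+(b_j'\Gamma b_j\Gamma)^kb_j'\Gamma b_j\bigr],
\label{Rtr}
\end{equation}
where $C_k$ are the Catalan numbers. This is the moment--cumulant relation with amalgamation \cite[Ch.~9]{MS}, combined with two facts. The $\cal B$-valued cumulants of elements free from $\cal B$ depend only on the traces of their arguments from $\cal B$ \cite{NSS}. The only nonzero cumulants of a Haar unitary are the alternating ones, equal to $(-1)^kC_k$ in order $2k+2$ \cite[Lecture 15]{NiSp}.

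\section{A unitary matrix which solves polynomial equations}

\noindent
{\bf Lemma 6.} {\it Let $A,F_1,\dots,F_s$ be polynomials in $w$ and $v=(v_1,\dots,v_s)$, of degree at most $3$ in $v$. Let $m$ be the sum of the $w$-degrees of all their monomials, and let $n\ge1$ be at least the sum of the $v$-degrees. Assume that:

(i) $A$ has no constant term, and $w^6$ divides every monomial of every $F_j$ and every monomial of $A$ which involves $v$;

(ii) for each of the polynomials $A,nF_1,\dots,nF_s$, the square roots of the moduli of the coefficients sum to at most $1$;

(iii) the unique formal power series solution of $v=F(w,v)$ satisfies $\partial A/\partial v_j(w,v(w))=0$ for all $j$.

\noindent Put $a(w)=A(w,v(w))$. Then for every unitary $V\in\cal R$, the series $\tau\log(1-aV)$ is realizable with size $2(4sn+m+n)$.}
\medskip

{\it Proof.} We build a weighted directed graph. It has a root vertex $0$ and, for each $j$, four groups $I_j,I_j',O_j',O_j$ of $n$ vertices each. The pair $(I_{j,\alpha},O_{j,\alpha})$, $1\le\alpha\le n$, is called a {\sl slot}. Each occurrence of $v_j$ in a monomial, counted with multiplicity, receives its own slot.

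For a monomial $c\,w^kv_{j_1}\cdots v_{j_r}$ of $A$, draw a chain from the root back to the root. It consists of $k$ edges and of the $r$ slots of the monomial, with new intermediate vertices where needed. The chain enters a slot at $I_{j,\alpha}$ and resumes from $O_{j,\alpha}$; no edge joins these two vertices. By (i) we have $k\ge r+1$, so the chain can begin and end with an edge and have an edge between any two slots. The first and last edges have weight $\sqrt c$ and the others have weight $1$. If $k=1$, the single edge has weight $c$. In the same way, draw a chain from $I'_{j,1}$ to $O'_{j,1}$ for each monomial of $nF_j/w^2$.

Add isolated vertices to make the total number a multiple of $n$. This number is at most $4sn+m+n$.

Let $K_0$ be the matrix of edge weights. Its rows $I_j,O_j'$ and its columns $I_j',O_j$ vanish. Let $K$ be obtained from $K_0$ by putting identity blocks at the positions $(I_j,I_j')$ and $(O_j',O_j)$. By (ii), all absolute row and column sums of $K$ are at most $1$, so $K$ is a contraction.

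Let ${\cal B}$ be the algebra of $n\times n$ matrices over the von Neumann algebra generated by $V$. Take free Haar unitaries $u_j\in M_n({\cal R})$, free from $\cal B$. Let $D$ be the block diagonal unitary equal to $u_j$ on $I_j$, to $u_j^*$ on $O_j'$, to $V$ at the root, and to $1$ elsewhere. By rule (c) it suffices to show that $T=DK$ has the potential $\tau\log(1-aV)$.

We apply (\ref{Rtr}) with $T_0=DK_0$, which is $K_0$ with its root row multiplied by $V$. The matrices $b_j$ and $b_j'$ are matrix units. Hence $\Sigma$ has only the blocks $\sigma_j1_n$ at $(I_j,O_j)$ and $\sigma_j'1_n$ at $(O_j',I_j')$, where
\begin{equation}
\sigma_j=w^2\gamma_j\,\psi(w^2\gamma_j\gamma_j'),\qquad\sigma_j'=w^2\gamma_j'\,\psi(w^2\gamma_j\gamma_j').
\label{self}
\end{equation}
Here $\psi(x)=\sum_kC_k(-x)^k$, and $\gamma_j,\gamma_j'$ are the normalized traces of the blocks $(I_j',O_j')$ and $(O_j,I_j)$ of ${\cal G}=(1-wT_0-\Sigma)^{-1}$. Because of the factor $w^2$, these equations have a unique solution in formal power series. We claim that it is
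\begin{equation}
\sigma_j=v_j(w),\qquad\sigma_j'=0 .
\label{sol}
\end{equation}

With these values, the graph of $wT_0+\Sigma$ consists of our chains, with each slot of type $j$ closed by an edge of weight $v_j(w)$. The weight of a chain is the value of its monomial, multiplied by $V$ for the chains at the root. The chains from $I'_{j,1}$ to $O'_{j,1}$ form a component without directed cycles. Therefore $\gamma_j=F_j(w,v(w))/w^2=v_j(w)/w^2$.

A path from $O_{j,\alpha}$ back to $I_{j,\alpha}$ exists only if this slot lies on a chain at the root. Such a path finishes the chain, makes any number of full circuits, and then follows the chain up to the slot. The trace of the total weight of these paths is the monomial with that factor $v_j$ removed, multiplied by
\[
\theta=\tau\bigl[V(1-aV)^{-1}\bigr].
\]
Summing over $\alpha$ gives $\gamma_j'=n^{-1}\theta\,\partial A/\partial v_j$, which vanishes by (iii). Since $\psi(0)=1$, the values (\ref{sol}) solve (\ref{self}).

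Only vertices on the chains at the root contribute to $\Tr({\cal G}-1)$. The chain of a monomial of degree $k$ in $w$ and $r$ in $v$ has $k+r$ vertices, including the root. Each of them contributes the value of the monomial times $\theta$. Using (iii) again,
\[
\sum_{l\ge1}w^l\Tr T^l=\theta\Bigl(w\frac{\partial A}{\partial w}+\sum_jv_j\frac{\partial A}{\partial v_j}\Bigr)=\theta\,wa'(w)=-w\frac{d}{dw}\,\tau\log(1-aV).
\]
The left side equals $-w\Psi_T'$, and both potentials vanish at $w=0$. $\square$

\section{Algebraic functions on a disc}

{\it Normal form of an elementary potential.} Let $\Psi$ be real elementary and holomorphic near the closed unit disc, with $\Psi(0)=0$. The identity $\Psi'=g'+\sum b_kf_k'/f_k$ holds in a finite extension of $\C(w,\Psi')$. Taking the field trace replaces $g$ by its trace and $f_k$ by its norm. After dividing by the degree, we may thus assume $g,f_k\in\C(w,\Psi')$. These functions are then meromorphic near the disc.

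Regrouping as in (\ref{action}), we may also assume that the $b_k$ are linearly independent over $\Q$. The residue $\sum b_k\,{\rm ord}\,f_k$ of $\Psi'$ vanishes at every point of the closed disc. So the $f_k$ have neither zeros nor poles there, and then $g$ has no poles. Adjusting constants gives $f_k(0)=1$ and $g(0)=0$.

\medskip
{\it Finite complexity.} This is a one-variable form of the Artin--Mazur description of algebraic functions. Let $f$ be algebraic and holomorphic near $|w|\le\rho$, with minimal polynomial $Q_0(w,Y)$. Let $\Delta(w)$ be a polynomial whose zeros are those of $\partial_YQ_0(w,f(w))$ in this closed disc, with multiplicities. By interpolation, choose a polynomial $f_0$ such that $(f-f_0)/\Delta^2$ is holomorphic.

Then $\Delta^2$ divides $Q_0(w,f_0)$, and $\Delta$ divides $\partial_YQ_0(w,f_0)$. Hence
\[
Q_1(w,Y)=Q_0(w,f_0+\Delta Y)/\Delta^2
\]
is a polynomial. It vanishes at $y=(f-f_0)/\Delta$, and $\partial_YQ_1(w,y)=\partial_YQ_0(w,f)/\Delta$ has no zeros in the closed disc. Taking $f=f_0+\Delta y$ and the powers of $y$ as unknowns gives a quadratic system with Jacobian determinant $\pm\partial_YQ_1(w,y)$.

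\medskip
{\it Proof of Proposition 3.} We bring the system $Q(w,y)=0$ into the form required by Lemma 6. A Newton step makes its coefficients small, and Lagrange multipliers provide condition (iii). Below, $C$ denotes constants which depend only on $\rho$.

By Cramer's rule, the entries of $H(w)=\partial_yQ(w,y(w))^{-1}$ are bounded by $e^{CS^2}$ on $|w|\le\rho$. Let $y_L$ and $H_L$ be the Taylor polynomials of $y$ and $H$ of degree less than $L$, where $L\ge18$ will be chosen below. The differences $\delta=y-y_L$ and $H-H_L$ are divisible by $w^L$. By Cauchy's estimates they are at most $e^{CS^2}\rho^{-L}$ on the unit circle. Since $Q$ is quadratic in $y$,
\begin{equation}
\delta=\delta-H_LQ(w,y_L+\delta)=B_0+B_1\delta+B_2(\delta,\delta),
\end{equation}
where $B_0=-H_LQ(w,y_L)$, $B_1=1-H_L\,\partial_yQ(w,y_L)$, and $B_2$ is a quadratic map. All three are polynomial in $w$. The polynomials $B_0$ and $B_1$ are divisible by $w^L$. They are bounded by $e^{CS^2}\rho^{-L}$ on the unit circle, and hence so are their coefficients. The coefficients of $B_2$ are at most $e^{CS^2}$.

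Put $\kappa=\rho^{-L/4}w^6$ and $\delta=\kappa^2x$. With new unknowns $\xi$ and the first basis vector ${\bf e}_1$, consider the system
\begin{equation}
x=\phi(w,x):=\kappa^{-2}B_0+B_1x+\kappa^2B_2(x,x),\qquad \xi=\kappa\,{\bf e}_1+(\partial_x\phi)^{T}\xi .
\label{system}
\end{equation}
This is our system $v=F(w,v)$, with $v=(x,\xi)$. We set
\begin{equation}
A(w,x,\xi)=(y_L)_1+\kappa^2x_1+\kappa\,\xi\cdot\bigl(\phi(w,x)-x\bigr).
\end{equation}
These are polynomials of degree at most $3$ in $v$, and condition (i) holds. On the solution of (\ref{system}) we have $A=(y_L)_1+\delta_1=a$, and
\[
\partial_\xi A=\kappa(\phi-x)=0,\qquad\partial_xA=\kappa^2{\bf e}_1+\kappa\bigl((\partial_x\phi)^T\xi-\xi\bigr)=0 .
\]
This is condition (iii).

It remains to check (ii). The coefficient of $w^k$ in $(y_L)_1$ is at most $\varepsilon_\rho\rho^{-k}$. So the square roots of these coefficients sum to at most $\sqrt{\varepsilon_\rho}/(\sqrt\rho-1)=1/2$. All coefficients of $A-(y_L)_1$ and of $F$ are at most $e^{CS^2}\rho^{-L/4}$. The number of monomials, and the numbers $m$ and $n$ of Lemma 6, are at most $C(SL)^C$. Their total contribution to each sum in (ii) is therefore at most $C(SL)^Ce^{CS^2}\rho^{-L/8}$.

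This is below $1/2$ if $L=\lceil C_1S^2\rceil$ with $C_1=C_1(\rho)$ large enough. Lemma 6 then realizes $\tau\log(1-aV)$ with a size polynomial in $S$. $\square$

\begin{thebibliography}{99}
\bibitem{Gi} J. Ginibre, J. Math. Phys. {\bf 6}, 440 (1965).
\bibitem{ZPNC} K. \.Zyczkowski, K. A. Penson, I. Nechita and B. Collins, Generating random density matrices, J. Math. Phys. {\bf 52}, 062201 (2011).
\bibitem{PZ} K. A. Penson and K. \.Zyczkowski, Product of Ginibre matrices: Fuss--Catalan and Raney distributions, arXiv:1103.3453.
\bibitem{Ml} W. M{\l}otkowski, Fuss--Catalan numbers in noncommutative probability, Doc. Math. {\bf 15}, 939 (2010).
\bibitem{FL} P. J. Forrester and D.-Z. Liu, Raney distributions and random matrix theory, arXiv:1404.5759.
\bibitem{MNPZ} W. M{\l}otkowski, M. A. Nowak, K. A. Penson and K. \.Zyczkowski, Spectral density of generalized Wishart matrices and free multiplicative convolution, arXiv:1407.1282.
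\bibitem{NS} T. Neuschel and D. Stivigny, Asymptotics for characteristic polynomials of Wishart type products of complex Gaussian and truncated unitary random matrices, arXiv:1407.2755.
\bibitem{HMS} J. W. Helton, T. Mai and R. Speicher, Applications of realizations (aka linearizations) to free probability, arXiv:1511.05330.
\bibitem{SS} D. Shlyakhtenko and P. Skoufranis, Freely independent random variables with non-atomic distributions, arXiv:1305.1920.
\bibitem{An} G. W. Anderson, Preservation of algebraicity in free probability, arXiv:1406.6664.
\bibitem{RE} N. R. Rao and A. Edelman, The polynomial method for random matrices, arXiv:math/0601389.
\bibitem{Ko} M. Kontsevich, Noncommutative identities, arXiv:1109.2469.
\bibitem{KR} C. Kassel and C. Reutenauer, Algebraicity of the zeta function associated to a matrix over a free group algebra, arXiv:1303.3481.
\bibitem{MSp} T. Mai and R. Speicher, Fuglede--Kadison determinants of matrix-valued semicircular elements and capacity estimates, arXiv:2406.15922.
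\bibitem{Ka} V. Kargin, Fuglede--Kadison determinants of shifted matrix semicircles, arXiv:2610.15180.
\bibitem{CKMYZ} B. Collins, Y. Kitagawa, A. Miyagawa, W. Yuan and P. Zhong, Brown measures and spectral convergence for arbitrary GUE polynomials, arXiv:2611.12785.
\bibitem{Ro} M. Rosenlicht, On Liouville's theory of elementary functions, Pacific J. Math. {\bf 65}, 485 (1976).
\bibitem{Ma} C. Male, The norm of polynomials in large random and deterministic matrices, Probab. Theory Relat. Fields {\bf 154}, 477 (2012).
\bibitem{Yi} S. Yin, Non-commutative rational function in strongly convergent random variables, arXiv:1702.07250.
\bibitem{MS} J. A. Mingo and R. Speicher, {\it Free Probability and Random Matrices} (Springer, 2017).
\bibitem{NSS} A. Nica, D. Shlyakhtenko and R. Speicher, Operator-valued distributions I: Characterizations of freeness, Int. Math. Res. Not. {\bf 2002}, 1509.
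\bibitem{NiSp} A. Nica and R. Speicher, {\it Lectures on the Combinatorics of Free Probability} (Cambridge University Press, 2006).
\end{thebibliography}

\end{document}
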